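\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\def\PP{\mathbb{P}}
\def\K{\Bbbk}
\def\OO{\mathcal{O}}
\def\NN{\mathcal{N}}
\def\FF{\mathcal{F}}

\title{Hilbert Series of General Forms on $\PP^1\times\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fr\"oberg and Lundqvist conjectured a formula for the bigraded Hilbert series of the quotient of $\K[x_0,x_1;y_0,y_1]$ by $r$ general forms. We show that the conjecture is true for $r\le 3$ and false for every $r\ge 4$. We also prove that it is true, for any $r$, whenever the bidegrees of the forms are totally ordered. In particular it holds for forms of equal bidegree, which proves a conjecture of Botbol, Dickenstein and Schenck.
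\end{abstract}

\section{Introduction.}
A basic question about a system of polynomial equations is how many independent consequences it has in each degree. General equations are expected to satisfy only the Koszul relations, until their multiples fill the whole space. We study this expectation on $\PP^1\times\PP^1$.

Let $\K$ be an infinite field and let $S=\K[x_0,x_1;y_0,y_1]$ have its usual bigrading. Bidegrees are ordered componentwise. Given forms $f_1,\ldots,f_r$ of non-zero bidegrees $d_k=(a_k,b_k)$, set $R=S/(f_1,\ldots,f_r)$ and
\[
\sum_{p,q}c(p,q)s^pt^q=\frac{\prod_{k=1}^r(1-s^{a_k}t^{b_k})}{(1-s)^2(1-t)^2}.
\]
Put $\bar c(D)=c(D)$ if $c(E)>0$ for all $0\le E\le D$, and $\bar c(D)=0$ otherwise.

\begin{prob}\label{prob:1}
If $f_1,\ldots,f_r$ are general, is $\dim R_D=\bar c(D)$ for every $D\ge 0$?
\end{prob}

A positive answer was conjectured by Fr\"oberg and Lundqvist \cite[Conjecture 8]{fl}; see also \cite[Conjecture 6]{f2}. This is the bigraded version of Fr\"oberg's conjecture \cite{f1}, which Anick proved for $\PP^2$ in \cite{an}; see \cite{bdl} for recent work in more variables. As in the singly graded case, adding the forms one at a time gives an equivalent problem.

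\begin{prob}\label{prob:2}
If $f_1,\ldots,f_r$ are general and $f$ is a general form of bidegree $d$, does the multiplication $R_{D-d}\stackrel{f}{\to}R_D$ have maximal rank for every $D$?
\end{prob}

Botbol, Dickenstein and Schenck showed that, for three forms of the same bidegree, Problem \ref{prob:1} is equivalent to the next problem, and they conjectured a positive answer \cite[Conjecture 2.10]{bds}. Here $\OO$ is the structure sheaf of $\PP^1\times\PP^1$.

\begin{prob}\label{prob:3}
Does the map $H^1\OO(D-3d)\to H^1\OO(D-2d)^{\oplus 3}$ given by three general forms of bidegree $d\ge(1,1)$ have maximal rank for every $D\ge0$?
\end{prob}

The formula of Problem \ref{prob:1} was known for complete intersections, and it had been checked by computer for some small bidegrees \cite{fl,f2}. Three forms of bidegree $(2,1)$ are studied in \cite{cds}. For three forms of the same bidegree, \cite{bds} proves the formula outside two infinite strips of bidegrees. The analogue of Problem \ref{prob:3} for a single form was solved over $\mathbb C$ by Giuffrida, Maggioni and Re \cite{gmr}; we use their theorem to treat three forms of unrelated bidegrees.

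In this paper we show that the answer to Problems \ref{prob:1} and \ref{prob:2} is negative. Three forms of bidegree $(1,3)$ and one of bidegree $(11,1)$ give a counterexample to the formula, and there are similar ones for every $r\ge4$. Our main result is that any counterexample needs at least four forms and two incomparable bidegrees: \emph{the formula holds if $r\le3$, and it holds for every $r$ if $d_1\le\cdots\le d_r$}. The second statement is an analogue of Anick's theorem for $\PP^1\times\PP^1$, and either statement answers Problem \ref{prob:3} affirmatively. We do not determine the true Hilbert series in all the remaining cases.

The proof combines a toric degeneration of one factor $\PP^1$ into a chain of lines with deformations of forms containing a line. The latter are in the spirit of the Horace method and its differential version \cite{hi,ah}. At one point we use a monodromy argument, as in the uniform position principle \cite{ha}.

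\section{Notations and first reductions.}
We work in one bidegree $D$ at a time, and ``general'' refers to a non-empty Zariski open set of coefficients. Since ranks do not change under field extensions, we assume that $\K$ is algebraically closed. We write $n_+=\max(n,0)$. Most of the paper is devoted to the following theorem.

\begin{thm}\label{thm:main}
Let $f_1,\ldots,f_r$ be general. Then $\dim R_D=\bar c(D)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $d_1\le d_2\le\cdots\le d_r$, and $D$ is arbitrary.
\item[(b)] $r\le 3$, and $D$ is arbitrary.
\item[(c)] $D=(p,q)$, with $q<2b_k$ for all $k$ or with $p<2a_k$ for all $k$.
\end{enumerate}
\end{thm}

Some hypothesis is necessary, as we now show. From here on we identify $S_{(p,q)}$ with the space of polynomials in $\K[x,y]$ of degree at most $p$ in $x$ and at most $q$ in $y$.

\begin{thm}\label{thm:false}
Let $n\ge3$ and $w$ be integers with $(n-2)w>2n$, and put $a=(n-1)w-n$. Take $n$ general forms of bidegree $(1,n)$ and one form of bidegree $(a,1)$. Then for $D=(a+w-1,n)$ one has
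\[
\bar c(D)=0,\qquad \dim R_D\ge (n-2)w-2n>0.
\]
\end{thm}
\begin{proof}
Let $R'$ be the quotient of $S$ by the first $n$ forms. These forms have no syzygies in bidegree $(i,n)$, as one sees by specializing them to $1,y,\ldots,y^{n-1}$. Hence $\dim R'_{(i,n)}=i+n+1$, and $\dim R'_D=nw$. No sum $d_k+d_l$ is $\le D$, so $c(D)=nw-\dim S_{(w-1,n-1)}=0$.

Write the last form as $f=\alpha(x)+\beta(x)y$. For $u\in S_{(w-1,n-1)}$, the class of $fu$ in $R'_D$ depends only on the classes of $u$ and $yu$ in $R'_{(w-1,n)}$. So multiplication by $f$ has rank at most $2(w+n)$, and $\dim R_D\ge nw-2(w+n)$.
\end{proof}

The example in the Introduction is the case $n=3$, $w=7$, $D=(17,3)$.

\subsection{Widths and heights.}
Fix $D=(p,q)$ and discard the forms with $d_k\not\le D$. We set
\[
P=p+1,\qquad Q=q+1,\qquad w_k=P-a_k,\qquad h_k=Q-b_k,
\]
and call $w_k$ and $h_k$ the \emph{width} and the \emph{height} of $f_k$. The monomials of $S_D$ form a box with $P$ columns and $Q$ rows. If $f_k$ is a monomial, its multiples form a $w_k\times h_k$ rectangle, which can be placed anywhere in the box. Let $\rho$ be the dimension of the cokernel of
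\[
\mu:\bigoplus_k S_{D-d_k}\longrightarrow S_D,\qquad (u_k)\longmapsto\sum_k u_kf_k,
\]
for general forms, and put
\[
\gamma=PQ-\sum_k w_kh_k+\sum_{k<l}(w_k+w_l-P)_+(h_k+h_l-Q)_+ .
\]
Then $\gamma=c(D)$, unless $d_k+d_l+d_m\le D$ for three distinct indices. A form of width or height $0$ contributes nothing to $\gamma$. In auxiliary problems we allow forms of bidegree $(0,0)$; if there is one, then $\rho=0$.

By semicontinuity, a lower bound for a rank may be proved by specializing the coefficients, and finitely many such bounds may be proved by different specializations. Recall also that $H^1\OO(i,j)=0$ if $i,j\ge-1$ or $i,j\le-1$, and that $H^2\OO(i,j)=0$ if $j\ge-1$.

\begin{lm}\label{lm:zero}
One has $\rho=0$ in each of the following cases.
\begin{enumerate}
\item[(i)] $h_1+h_2+h_3\ge 2Q$, and $w_k+w_l\ge P$ for $1\le k<l\le3$.
\item[(ii)] $d_1\le d_2\le d_3\le d_4$, $w_2+w_4\ge P$ and $h_2+h_4\ge Q$.
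\item[(iii)] $a_1=a_2=a\ge1$, $b_1,b_2\ge1$, $P\ge2a$, $Q\ge b_1+b_2$, and the heights of the forms $f_k$ with $k\ge3$ and $w_k\ge a$ add up to at least $b_1+b_2$.
\end{enumerate}
\end{lm}
\begin{proof}
(i) Three general forms have no common zero, so their Koszul complex of sheaves is exact. The hypotheses give $H^1\OO(D-d_k-d_l)=0$ for the three pairs, and $H^2\OO(D-d_1-d_2-d_3)=0$. Hence $\mu$ is surjective.

(ii) Place the first two rectangles at opposite corners of the box. The uncovered monomials form two rectangles, of sizes $a_1\times b_2$ and $a_2\times b_1$, at the other corners. Since $a_2\le w_4$ and $b_2\le h_4$, the third and fourth rectangles cover them.

(iii) Take $f_1=x^a-y^{b_1}$ and $f_2=x^ay^{b_2}-1$. Their common zeros lie in the affine plane, and $H^1\OO(D-d_1-d_2)=0$. Hence $S_D/(f_1,f_2)_D$ embeds in
\[
\K[x,y]/(x^a-y^{b_1},\,y^{b_1+b_2}-1).
\]
This ring is spanned by the $x^iy^j$ with $i<a$ and $j<b_1+b_2$. These monomials can be covered by stacking the remaining rectangles of width at least $a$.
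\end{proof}

The next lemma is the usual Horace step.

\begin{lm}\label{lm:horace}
Let $k\ne l$, with $w_k+w_l\ge P$ and $h_k+h_l>Q\ge2$. Assume that $h_i<Q$ for all $i\notin\{k,l\}$, and that $h_i+h_j<Q$ for all distinct $i,j\notin\{k,l\}$. If $Q,h_k,h_l$ are lowered by one, and $P$, the widths and the other heights are kept fixed, then $\gamma$ does not change and $\rho$ does not decrease.
\end{lm}
\begin{proof}
The statement on $\gamma$ follows from its definition. Specialize $f_i=yf_i'$ for $i\notin\{k,l\}$. Since $w_k+w_l\ge P$, the multiples of $f_k$ and $f_l$ span $S_D$ modulo $y$. So multiplication by $y$ maps the cokernel of the new problem onto the cokernel of the specialized map $\mu$.
\end{proof}

\subsection{Reduction to an inequality.}
To prove Theorem \ref{thm:main} it is enough to show that, in each of its three cases,
\begin{equation}\label{eq:main}
\rho\le\gamma_+ .
\end{equation}
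Indeed, the hypotheses are preserved when $D$ is lowered or a form is omitted. By (\ref{eq:main}) and Lemma \ref{lm:zero}(i) we then have $\dim R_E\le c(E)_+$ for all $0\le E\le D$. If $c(E)\le0$ for one such $E$, then $R_E=0$, and so $R_D=0$. Otherwise, let $c'$ be the function attached to $d_1,\ldots,d_{r-1}$. Then $c'(E)=\sum_{j\ge0}c(E-jd_r)>0$ for $0\le E\le D$. By induction on $r$, it is the Hilbert function of $S/(f_1,\ldots,f_{r-1})$ in this range. Therefore $\dim R_D\ge c'(D)-c'(D-d_r)=c(D)$, as required.

If there are at most two forms, they are a regular sequence and $\rho=\gamma$. If there are more and $\gamma>0$, add $\gamma$ forms of bidegree $D$. Each of them lowers $\gamma$ by one and $\rho$ by at most one, and hypotheses (a) and (c) are preserved. So \emph{in cases (a) and (c) it is enough to prove that $\gamma\le0$ implies $\rho=0$}.

\section{Filling the box by blocks of rows.}
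In this section we prove two surjectivity statements. The first one gives case (c) of Theorem \ref{thm:main}, up to exchanging $x$ and $y$.

\begin{prop}\label{prop:flat}
If $2h_k\le Q$ for all $k$ and $\sum w_kh_k\ge PQ$, then $\rho=0$.
\end{prop}

\begin{prop}\label{prop:tall}
Assume that $Q\ge 2b_1$ and $w_2\ge a_1$, and that $w_k\le w_1$ and $h_k\le h_2\le b_1$ for all $k\ge2$. If $\sum w_kh_k\ge PQ$, then $\rho=0$.
\end{prop}

Let $A_n$ be the space of polynomials in $x$ of degree less than $n$. We put $V=A_P$ and $V_k=A_{w_k}$. For a set $I$ of indices, we put $V_I=\bigoplus_{k\in I}V_k$ and $w_I=\dim V_I$.

\subsection{A degeneration of $\mu$.}
Write $f_k=\sum_{\alpha=0}^{b_k}g_{k,\alpha}y^\alpha$ and $yu_k=\sum_{t=1}^{h_k}u_{k,t}y^t$, with $u_{k,t}\in V_k$, and set $u_{k,0}=0$. Choose decompositions
\[
Q=\sum_i m_i,\qquad h_k=\sum_i\eta_{k,i},\qquad 0\le\eta_{k,i}\le m_i .
\]
We say that the $i$-th \emph{block} has length $m_i$, and that $f_k$ \emph{uses} $\eta_{k,i}$ rows in it. Put $\beta_{k,i}=m_i-\eta_{k,i}$, and let $M_i,H_{k,i},B_{k,i}$ be the sums of $m_j,\eta_{k,j},\beta_{k,j}$ over $j\le i$. Define
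\[
f_k^{(i)}=\sum_{j=0}^{\beta_{k,i}}g_{k,B_{k,i-1}+j}\,y^j,\qquad
u_k^{(i)}=\sum_{j=0}^{\eta_{k,i}}u_{k,H_{k,i-1}+j}\,y^j .
\]
Let $\mu_0$ be the map to $V^Q$ whose components in the $i$-th block are the coefficients of $y,\ldots,y^{m_i}$ in $\sum_ku_k^{(i)}f_k^{(i)}$.

\begin{lm}\label{lm:deg}
If $\mu_0$ is surjective for some choice of the $g_{k,\alpha}$, then $\rho=0$.
\end{lm}
\begin{proof}
Let $\psi(s)$ be the sum of the $s$ smallest elements of the multiset containing each $i$ exactly $m_i$ times. Define $\pi_k(t)$ and $\omega_k(\alpha)$ in the same way from the $\eta_{k,i}$ and the $\beta_{k,i}$. Then $\pi_k(t)+\omega_k(\alpha)\ge\psi(t+\alpha)$. If $M_{i-1}<t+\alpha\le M_i$, equality holds exactly when $H_{k,i-1}\le t\le H_{k,i}$ and $B_{k,i-1}\le\alpha\le B_{k,i}$.

Multiply $u_{k,t}$ by $\epsilon^{\pi_k(t)}$ and $g_{k,\alpha}$ by $\epsilon^{\omega_k(\alpha)}$, and divide the coefficient of $y^s$ in $\sum yu_kf_k$ by $\epsilon^{\psi(s)}$. The resulting map is polynomial in $\epsilon$, and it equals $\mu_0$ for $\epsilon=0$.
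\end{proof}

We will choose the blocks and their coefficients successively. Suppose that the blocks chosen so far are \emph{filled}, that is, the corresponding part of $\mu_0$ is surjective. A \emph{reserve} is a subspace $K$ of the kernel of this part, in the unknowns used so far. For $v\in K$, let $v_k\in V_k$ be the last unknown used by $f_k$; it is zero if $f_k$ has used no row.

The next block involves the earlier unknowns only through the $v_k$, and its new unknowns do not occur in the earlier blocks. So, if it has length $m$, it is filled as soon as the \emph{block map}
\[
K\oplus(\mbox{new unknowns})\longrightarrow V^m
\]
is surjective. The kernel of the block map is again a reserve.

The constant term of $f_k^{(i)}$, which we denote by $g_k$, is \emph{inherited} from the previous block. Its other coefficients are \emph{new}. The initial coefficients $g_{k,0}$ and all the new ones will be chosen general. Hence at each stage the $g_k$ satisfy any finite list of non-empty open conditions prescribed in advance. However, $K$ depends on the $g_k$. For this reason the next lemmas deal with \emph{arbitrary} subspaces.

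\begin{lm}\label{lm:line}
Let $W\subseteq A_n$ be any subspace, and let $\NN$ be a subsheaf of a direct sum of line bundles of degrees at most $n-1$ on $\PP^1$. For a general $\Phi:\NN\to\OO_{\PP^1}(n-1)$, the map $W\oplus H^0\NN\to A_n$, $(\omega,u)\mapsto\omega+\Phi u$, has maximal rank.
\end{lm}
\begin{proof}
The sheaf $\NN$ is a sum of line bundles $\OO_{\PP^1}(n-1-j)$ with $j\ge0$. If $\phi$ has $j$ general roots, these impose $\min(j,\dim W)$ conditions on $W$. So $W+\phi A_{n-j}$ is either a direct sum or all of $A_n$. Now treat the summands one at a time.
\end{proof}

In particular, we may assume that all the maps $G:V_I\to V$, $Gu=\sum_{k\in I}g_ku_k$, have maximal rank.

\subsection{Two rows at a time.}
\begin{lm}\label{lm:two}
Let $G:V_I\to V$ be as above and let $W\subseteq V$ be any subspace. Let $G':V_I\to V$ be given by general polynomials $g_k'$ of degrees $a_k$.
\begin{enumerate}
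\item[(i)] If $w_I\ge P$, the map $W\oplus\ker G\to V$, $(\omega,u)\mapsto\omega+G'u$, has maximal rank.
\item[(ii)] The map $W\oplus V_I\to V^2$, $(\omega,u)\mapsto(\omega+Gu,G'u)$, has maximal rank.
\end{enumerate}
\end{lm}
\begin{proof}
(i) Since $G$ is surjective, we have an exact sequence
\[
0\to\NN\to\bigoplus_{k\in I}\OO_{\PP^1}(w_k-1)\to\OO_{\PP^1}(p)\to0,
\]
with $H^0\NN=\ker G$. Since $H^1\OO_{\PP^1}=0$, every map $\NN\to\OO_{\PP^1}(p)$ is the restriction of some $G'$. Apply Lemma \ref{lm:line}.

(ii) If $w_I\le P$, then $G'$ is injective, and so is our map. Otherwise $G$ is surjective, and we must show that $G'$ has maximal rank on $G^{-1}(W)\cong W\oplus\ker G$. Take $G'=G+\epsilon G''$ with $G''$ general, and rescale the summand $\ker G$ by $\epsilon^{-1}$. For $\epsilon=0$ we get the map of (i) for $G''$.
\end{proof}

\begin{lm}\label{lm:finish}
Suppose that the blocks chosen so far are filled, that $2N$ rows of the box remain, and that each $f_k$ has still to use $t_k\le N$ rows. Let $K$ be a reserve of dimension $e$, with
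\begin{equation}\label{eq:supply}
e+\sum_k w_kt_k\ge 2PN .
\end{equation}
If $e>0$, assume that there is an index $j$ such that $t_j<N$ and $v\mapsto v_j$ is injective on $K$. Then the construction can be completed to a surjective $\mu_0$.
\end{lm}
\begin{proof}
We argue by induction on $N$; for $N=0$ there is nothing to do. We add two blocks of length one, in which the forms of a set $I$ use the first row and the other forms use no row. Assume that $j\notin I$ if $e>0$. Specialize to zero the new coefficients of the forms outside $I$, except that the first new coefficient of $f_j$ is set equal to $1$. The map $K\oplus V_I\to V^2$ of the two blocks then becomes the map of Lemma \ref{lm:two}(ii), with $W=\{v_j: v\in K\}$. So it has maximal rank for general new coefficients.

Let $T=\{k:t_k=N\}$. There are three cases.

\emph{Case 1: $w_T\ge2P$.} Take $I=T$. The two rows are filled, and the hypotheses hold for $N-1$ with the reserve $0$.

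\emph{Case 2: $w_T<2P\le e+w_T$.} Take $I=T$ again. The two rows are filled. The kernel has dimension $e+w_T-2P$, so (\ref{eq:supply}) is preserved. It projects injectively to $K$, because $V_T\to V^2$ is injective. If $t_j<N-1$, we continue with this reserve and the same $j$. If $t_j=N-1$, we continue with the reserve $0$; then (\ref{eq:supply}) holds because $w_T+w_j\ge w_T+e\ge2P$.

\emph{Case 3: $e+w_T<2P$.} List the indices with $0<t_k<N$, putting $j$ last if it occurs. Add them to $T$ one at a time, and stop at the first set $J$ with $e+w_J\ge 2P$. Such a set exists by (\ref{eq:supply}). Let $l$ be the last index added.

If $e=0$ or $l\ne j$, take $I=J$; the two rows are filled. If $l=j$, take $I=J\setminus\{j\}$, and let $f_j$ use the \emph{second} row. In this situation $J=\{k:t_k>0\}$ and $e+w_jt_j\le w_jN$, so (\ref{eq:supply}) gives $w_J\ge 2P$. The new unknown of $f_j$ contributes a subspace of dimension $w_j$ to the second row, and nothing to the first. So the two rows are filled, by Lemma \ref{lm:two}(i).

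In both situations the restriction to $K\oplus V_{J\setminus\{l\}}$ has maximal rank by the first paragraph, hence it is injective. So the kernel, of dimension $e+w_J-2P$, projects injectively to the new unknown of $f_l$. The hypotheses hold for $N-1$, with $l$ in place of $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
If $Q$ is even, apply Lemma \ref{lm:finish} with $K=0$. If $Q=2N+1$, choose a minimal set $I$ with $w_I\ge P$. Start with a block of length one, used by the forms of $I$. It is filled, and its kernel has dimension $w_I-P$ and projects injectively to $V_j$ for any $j\in I$. Now Lemma \ref{lm:finish} applies.
\end{proof}

\subsection{Longer blocks.}
We keep the hypotheses of Proposition \ref{prop:tall}, write $(a,b)=d_1$, and assume for the moment that $a\ge1$. Note that $a_k\ge a$ for all $k$. We may assume that the inherited coefficient $g=g_1$ has $a$ distinct roots $\xi_1,\ldots,\xi_a$, at which no other $g_k$ vanishes. We may also assume that the maps $V_J\to\K[x]/(g)$ given by the $g_k$, for $1\notin J$, have maximal rank. Indeed, each $g_k$ can be specialized to the remainder of any power of $x$ modulo $g$.

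Consider a block of length $m\ge2$ in which $f_1$ uses $m-1$ rows, the forms of a set $I$ use one row each, and the others use none. Here $2\in I$ and $1\notin I$. Write $f_1^{(i)}=g-g'y$, with $g'$ prime to $g$, and put $L=P+(m-1)a$. Since $gA_n+g'A_n=A_{n+a}$ for $n\ge a$, the map
\[
V^m\to A_L,\qquad (c_1,\ldots,c_m)\mapsto\sum_s c_s\,g^{s-1}(g')^{m-s},
\]
is surjective. It kills the contribution of the new unknowns of $f_1$, and by a dimension count this contribution is its whole kernel. So the block map has the same kernel and cokernel, up to isomorphism, as the induced map
\[
\lambda:K\oplus V_I\to A_L .
\]

\begin{lm}\label{lm:long}
Assume that $v\mapsto v_2\bmod g$ is injective on the reserve $K$, and let $e=\dim K$. For general new coefficients the following hold.
\begin{enumerate}
\item[(i)] If $e=0$ or $m\ge3$, then $\lambda$ has maximal rank on $K\oplus V_J$ for every $J$ with $2\in J\subseteq I$.
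\item[(ii)] If $e+w_I\le L+a$, then $(v,u)\mapsto u_2\bmod g'$ is injective on $\ker\lambda$.
\end{enumerate}
\end{lm}
\begin{proof}
For $k\in I$ write $f_k^{(i)}=g_k+\sum_{s=1}^{m-1}c_{k,s}y^s$, and put
\[
\phi_k=\sum_{s=1}^{m-1}c_{k,s}\,g^{s-1}(g')^{m-1-s},\qquad F_k=(g')^{m-1}g_k+g\phi_k .
\]
The contribution of $f_k$ to $\lambda$ is $g'\phi_kv_k+F_ku_k$. Since $a_k\ge a$, the polynomial $\phi_k$ is an arbitrary element of $A_{L-a-w_k+1}$.

Put $J'=J\setminus\{2\}$, taking $J=I$ for (ii). Set $\phi_2=\epsilon^{-1}g$ and rescale $K\oplus V_2$ by $\epsilon$. For $\epsilon=0$ we obtain the map
\begin{equation}\label{eq:limit}
(v,u)\longmapsto g\,(g'v_2+gu_2)+\sum_{k\in J'}F_ku_k ,
\end{equation}
and it is enough to treat this map. Let $\FF$ be the vector space of the tuples $(F_k)_{k\in J'}$, with $F_k\in A_{L-w_k+1}$, such that $F_k\equiv\sigma g_k\pmod g$ for some $\sigma$ independent of $k$. For a given $g'$, we may use any tuple with $\sigma=(g')^{m-1}$. Every unit $\sigma$ of $\K[x]/(g)$ arises from some $g'$.

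\smallskip\noindent
\emph{Claim: for any subspace $W\subseteq A_{L-a}$ and for general $F\in\FF$, the map $W\oplus V_{J'}\to A_L$, $(\omega,u)\mapsto g\omega+\sum F_ku_k$, has maximal rank.}
\smallskip

Modulo $g$ this map is $\sigma\sum g_ku_k$, which has maximal rank on $V_{J'}$. If it is injective there, we are done. So assume that it is surjective, and let $\NN$ be the kernel of the map $\bigoplus_{k\in J'}\OO_{\PP^1}(w_k-1)\to\OO_{\{g=0\}}$ given by the $g_k$. It remains to show that the map $W\oplus H^0\NN\to A_{L-a}$ defined by $F/g$ has maximal rank. Every homomorphism $\NN\to\OO_{\PP^1}(L-a-1)$ has the form $F/g$, where at each $\xi_i$ the vector $(F_k(\xi_i))_k$ is a multiple of $(g_k(\xi_i))_k$; that is, $F\in\FF$. So the Claim follows from Lemma \ref{lm:line}.

\smallskip
(i) Let $K_2=\{v_2:v\in K\}$. The relevant subspace is $W=g'K_2\oplus gV_2$. If $e=0$ it does not depend on $g'$, and the Claim applies. Let now $m\ge3$, and put $\tau_i=g'(\xi_i)$. Then $W$ is the preimage in $A_{w_2+a}$ of the subspace $\mathrm{diag}(\tau)\overline K$ of $\K^a$, where $\overline K$ is the space of values of $K_2$ at the $\xi_i$.

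For $Y\subseteq\{1,\ldots,a\}$ of size $e$, let $p_Y$ be the corresponding Pl\"ucker coordinate of $\overline K$, and let $W_Y\subseteq A_{w_2+a}$ be the preimage of the corresponding coordinate subspace. Choose $Y_0$ with $p_{Y_0}\ne0$. By the Claim, the matrix for $W_{Y_0}$ has a maximal minor which is non-zero as a function on $\FF$. We can choose it to involve all the columns coming from $W_{Y_0}$, since these are independent. By multilinearity, the same minor for $W$ equals
\[
\sum_Y p_Y\Big(\prod_{i\in Y}\tau_i\Big)\Delta_Y(F),
\]
where $\Delta_Y$ is the minor for $W_Y$. Complete the values $\sigma(\xi_i)$ to linear coordinates on $\FF$, and substitute $\sigma(\xi_i)=\tau_i^{m-1}$. (If $J'$ is empty, (\ref{eq:limit}) is injective and there is nothing to prove.) In the term indexed by $Y$, the exponents of $\tau_i$ are congruent modulo $m-1$ to $1$ if $i\in Y$, and to $0$ otherwise. Since $m-1\ge2$, different terms cannot cancel. So the minor is not identically zero.

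(ii) We must show that (\ref{eq:limit}) is injective when $u_2$ is restricted to $g'A_{w_2-a}$. The relevant subspace is now $g'W_0$, where $W_0=K_2\oplus gA_{w_2-a}$. Since $\dim W_0+w_{J'}\le L$, the Claim gives an $F$, with $\sigma$ a unit, for which the map attached to $gW_0$ is injective. Choose $g'$ with $(g')^{m-1}\equiv\sigma$. Replacing $g'$ by $g'+\epsilon^{-1}g$ preserves this congruence, and replaces $g'W_0$ by $(g+\epsilon g')W_0$. So the map is injective for general $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tall}]
If $a=0$ or $Q=2b$, begin with $Q-2b$ blocks of length one, filled by $f_1$ alone, and apply Lemma \ref{lm:finish} with $N=b$ and $K=0$.

Assume now $a\ge1$ and $Q>2b$. We consider stages at which $2N+\nu$ rows remain, with $\nu\ge1$, and the numbers of rows still to be used satisfy
\[
t_1=N+\nu,\qquad t_k\le t_2\le N\quad(k\ge2).
\]
We require a reserve $K$ of dimension $e<a$, on which $v\mapsto v_2\bmod g$ is injective, such that $e+\sum w_kt_k\ge P(2N+\nu)$. This inequality reads
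\begin{equation}\label{eq:supply2}
e+\sum_{k\ge2}w_kt_k\ge(P+a)N+a\nu .
\end{equation}
At the start these conditions hold, with $N=b$, $\nu=Q-2b$ and $K=0$.

Let $U=\{k\ge2:t_k>0\}$. Since $e<a\nu$, inequality (\ref{eq:supply2}) gives $N\ge1$, $2\in U$ and $w_U>P+a$.

Suppose first that $e+w_U<P+a+a\nu$. Write $e+w_U=P+a+as+e'$, with $0\le s<\nu$ and $0\le e'<a$. Add a block with $m=s+2$ and $I=U$. It is filled by Lemma \ref{lm:long}(i), applied to the reserve $0$ if $s=0$. Its kernel has dimension $e'$, and by Lemma \ref{lm:long}(ii) it is a reserve of the required kind. So we reach a new stage, with $N-1$ and $\nu-s$ in place of $N$ and $\nu$.

Since $N$ decreases, we arrive at a stage with $e+w_U\ge P+a+a\nu$. Add a block with $m=\nu+2$, so that $L=P+a+a\nu$. To choose $I$, start from $T=\{2\}\cup\{k\ge2:t_k=N\}$, and add elements of $U$ one at a time until $e+w_I\ge L$. The block is filled by Lemma \ref{lm:long}(i). After it, $2(N-1)$ rows remain, and every form has at most $N-1$ rows to use.

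If $I\ne T$, let $l$ be the last index added. By Lemma \ref{lm:long}(i), $\lambda$ is injective on $K\oplus V_{I\setminus\{l\}}$. So Lemma \ref{lm:finish} applies to the kernel, with $j=l$.

If $I=T$, then $w_T\ge L-e>P+a$. Hence $T\ne\{2\}$, and so $t_k=N$ for all $k\in T$, including $k=2$. Since $w_1+w_T>2P$, Lemma \ref{lm:finish} applies with the reserve $0$.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}.}
We continue to write $(a,b)=d_1$, and we work modulo a general form $f_1$. Let $\overline S_E$ be the image of $S_E$ in $\K[x,y]/(f_1)$. Let $\kappa$ be the dimension of the kernel of $\bigoplus_{k\ge2}\overline S_{D-d_k}\to\overline S_D$ for general forms, and put
\[
\chi=\dim\overline S_D-\sum_{k\ge2}\dim\overline S_{D-d_k},\qquad
\theta=\sum_{2\le k<l}(w_k+w_l-P)_+(h_k+h_l-Q)_+ .
\]
Since $\dim\overline S_{D-d_k}=w_kh_k-(w_k-a)_+(h_k-b)_+$, we have
\[
\rho=\chi+\kappa,\qquad \gamma=\chi+\theta .
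\]

\subsection{Deforming forms which contain a line.}
We will use the following condition:
\begin{equation}\label{eq:star}
h_k>b\ \Longrightarrow\ w_k>a\qquad\mbox{for all }k\ge2 .
\end{equation}

\begin{lm}\label{lm:rec}
Assume (\ref{eq:star}), and that $a_k\ge1$ and $b_k\ge b\ge1$ for all $k\ge2$. Consider $f_1$ together with general forms $f_k'$ of bidegrees $d_k-(1,0)$, for $k\ge2$. Let $\kappa'$ and $\kappa''$ be the values of $\kappa$ for these forms in bidegrees $D-(1,0)$ and $D-(2,0)$. Then
\[
\kappa\le\max(\kappa'-b,\ \kappa'').
\]
\end{lm}
\begin{proof}
Take the coefficients of $f_1$ and of the $f'_k$ to be indeterminates. Let $\mathbb F$ be the field which they generate over $\K$, and work over its algebraic closure. The two kernels $K'$ and $K''$ are defined over $\mathbb F$. The polynomial $f_1(0,y)$ is separable and irreducible over $\mathbb F$; let $z_1,\ldots,z_b$ be its roots. Let $L_i\subseteq(K')^*$ be spanned by the functionals $u\mapsto u_k(0,z_i)$, for $k\ge2$.

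If all these functionals vanish on $u$, then each $u_k(0,y)$ is divisible by $f_1(0,y)$. If $h_k\le b$, this forces $u_k(0,y)=0$. If $h_k>b$, then $w_k>a$, and we obtain $u_k(0,y)=0$ after subtracting a multiple of $f_1$ within $S_{D-d_k}$. Since $x$ is not a zero divisor modulo $f_1$, the common kernel of the $L_i$ is $xK''$. Thus $\dim\sum L_i=\kappa'-\kappa''$.

By Rado's theorem \cite{ra,pe}, the largest dimension of a span $\langle\ell_1,\ldots,\ell_b\rangle$ with $\ell_i\in L_i$ is
\[
\min_{J\subseteq\{1,\ldots,b\}}\Big(\dim\sum_{i\in J}L_i+b-|J|\Big).
\]
The function of $J$ is submodular, so the union of all the minimizing sets is again minimizing. This union is Galois invariant, hence it is empty or everything. So we can choose $\ell_i\in L_i$ spanning a space of dimension $\min(b,\kappa'-\kappa'')$.

By interpolation, $\ell_i(u)=\sum_k\phi_k(z_i)u_k(0,z_i)$ for some polynomials $\phi_k(y)$ of degree less than $b$. Put $f_k=xf_k'+\epsilon\phi_k$ for $k\ge2$. For $\epsilon\ne0$, a relation $\sum u_kf_k\equiv0\pmod{f_1}$ implies $\ell_i(u)=0$ for all $i$. So the space of these relations is the kernel of
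\[
u\longmapsto\Big(\sum u_kf_k,\ \ell_1(u),\ldots,\ell_b(u)\Big).
\]
For $\epsilon=0$ this kernel has dimension $\kappa'-\min(b,\kappa'-\kappa'')$, and the lemma follows.
\end{proof}

\subsection{Totally ordered bidegrees.}
\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We prove (\ref{eq:main}) by induction on $P+Q$, for all $r$ at once. We may assume $\gamma\le0$, so that $r\ge2$ and $\chi\le-\theta\le0$, and we must show that $\rho=0$.

If $2h_1\le Q$ or $2w_1\le P$, we apply Proposition \ref{prop:flat}, exchanging $x$ and $y$ if necessary. So assume $w_1>a$ and $h_1>b$. Since widths and heights are both non-increasing, we cannot have both an index with $w_k\le a$, $h_k>b$ and an index with $w_l>a$, $h_l\le b$. So we may assume (\ref{eq:star}), again up to exchanging $x$ and $y$.

If $b=0$, then all $w_k>a\ge1$ and $\chi=a(Q-\sum_{k\ge2}h_k)\le0$. The box is then covered by taking $f_1=x^a$ and stacking the other rectangles on the first $a$ columns. So assume $b\ge1$.

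\smallskip\noindent
\emph{Claim: $\rho=0$ if the following two conditions hold.}
\begin{enumerate}
\item[(A)] $\sum_{k\ge2}\min(h_k,b)\ge2b$.
\item[(B)] \emph{For every $k\ge2$ one has $a_k\ge1$, and either $a_k>a$ or $d_k=d_1$.}
\end{enumerate}

We mark with $'$ and $''$ the invariants of the two problems of Lemma \ref{lm:rec}. By (B) their bidegrees are totally ordered, so the induction hypothesis applies to them. Also $P\ge2$, hence $w_1\ge2$. By Lemma \ref{lm:rec}, it is enough to show that $\kappa''$ and $\kappa'-b$ are at most $-\chi$.

If $P=2$, then $\kappa''=0$. Otherwise $\theta''=\theta$, and by (\ref{eq:star}) and (A)
\[
\chi''=\chi-2b+\sum_{k\ge2}\min(h_k,b)\ge\chi .
\]
Hence $\kappa''=\rho''-\chi''\le\max(-\chi'',\theta)\le-\chi$.

Next, $\chi'=\chi-b$, so $\kappa'-b=\rho'-\chi$. We have $\gamma'=\gamma-b+\theta'-\theta$, where
\[
\theta'-\theta=\sum_{2\le k<l,\ \,w_k+w_l\ge P}(h_k+h_l-Q)_+ .
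\]
If this sum is at most $b$, then $\gamma'\le0$ and $\rho'=0$, as required. If a pair other than $(2,3)$ contributes to it, then $\rho=0$ by Lemma \ref{lm:zero}(ii). In the remaining case $w_2+w_3\ge P$ and $h_2+h_3-Q>b$, and $\rho=0$ by Lemma \ref{lm:zero}(i). This proves the Claim.

\smallskip
\emph{Case 1: $w_2\le a$.} By (\ref{eq:star}), $h_k\le b$ for $k\ge2$. From $\chi\le0$ we get
\[
a\sum_{k\ge2}h_k\ge\sum_{k\ge2}w_kh_k\ge PQ-w_1h_1=ab+ah_1+bw_1>2ab,
\]
which gives (A). Condition (B) holds because $a_2\ge w_1>a$. So the Claim applies.

\smallskip
\emph{Case 2: $w_2>a$ and $\sum_{k\ge2}(h_k-b)_+\le Q-2b$.} If $h_k>b$ for some $k\ge2$, then Lemma \ref{lm:horace} applies to the pair $(1,k)$, by (\ref{eq:star}) and the inequality just assumed. This step preserves $b$, condition (\ref{eq:star}) and that inequality. Repeating it, we replace each $h_k$, for $k\ge2$, by $\min(h_k,b)$. For the resulting problem $Q\ge2b$ and $PQ-\sum w_kh_k=\gamma\le0$. So Proposition \ref{prop:tall} applies.

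\smallskip
\emph{Case 3: $\sum_{k\ge2}(h_k-b)_+>Q-2b$.} Let $n$ be the largest index with $h_n>b$. Since $h_2-b\le Q-2b$, we have $n\ge3$, so (A) holds. We may therefore assume that (B) fails, which implies $a_2=a$. If $a=0$, the first two rectangles cover the box, because $h_1+h_2>Q$. So assume $a\ge1$. Then
\begin{equation}\label{eq:col}
a_k=a\ \mbox{ and }\ b_k>b\quad\mbox{for some }k .
\end{equation}
The inequality of Case 3 reads $h_3+\cdots+h_n>b_2+(n-3)b$, and $w_k>a$ for $k\le n$. Put
\[
\delta=b_1+b_2-h_3=2Q-h_1-h_2-h_3 .
\]
If $n\ge4$ or $\delta\le0$, then Lemma \ref{lm:zero}(iii) gives $\rho=0$. So let $n=3$ and $\delta>0$.

Suppose that $h_k\le\delta$ for all $k\ge4$. For the three pairs $k<l$ in $\{1,2,3\}$ we have $w_k+w_l>P$ and $o_{kl}:=h_k+h_l-Q\ge0$. Moreover $Q=2\delta+o_{12}+o_{13}+o_{23}$, and the third of these forms has height $Q-\delta-o_{kl}$. Hence Lemma \ref{lm:horace} applies to any of the three pairs with $o_{kl}>0$. It lowers $o_{kl}$ by one, and it preserves $\delta$ and the other two numbers. Repeating it, we reach $Q=2\delta$ and $h_1=h_2=h_3=\delta$. Then Proposition \ref{prop:flat} applies.

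Suppose finally that $h_4>\delta$. If $w_4\ge a$, Lemma \ref{lm:zero}(iii) applies. If $w_4<a$, we exchange $x$ and $y$. Conditions (\ref{eq:star}) and (A) hold after the exchange, because the forms of width greater than $a$ are exactly $f_1,f_2,f_3$. Condition (B) holds after the exchange as well: all $b_l\ge1$, and a bidegree with $b_l=b$ and $a_l>a$ would be incomparable with the one in (\ref{eq:col}). So the Claim gives $\rho=0$.
\end{proof}

\subsection{Three forms.}
We need the following theorem of Giuffrida, Maggioni and Re \cite[Theorem 2.1]{gmr}. They work over $\mathbb C$, so we note that in any characteristic it follows from what we have just proved.

\begin{prop}\label{prop:gmr}
Let $a,\beta\ge1$, $i\ge a$ and $j\le-2$. For a general form $F$ of bidegree $(a,\beta)$, the map $H^1\OO(i-a,j-\beta)\stackrel{F}{\to}H^1\OO(i,j)$ has maximal rank.
\end{prop}
\begin{proof}
As in \cite{gmr}, the kernel and the cokernel are $H^0\OO_C(i,j)$ and $H^1\OO_C(i,j)$, where $C=\{F=0\}$. Take two general forms of bidegree $d=(a,\beta-j-1)$, and put $D=(i,j)+2d$. They give an exact sequence
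\[
0\to\OO_C(i,j)\to\OO_C(i+a,\beta-1)^{\oplus2}\to\OO_C(D)\to0 .
\]
So the two groups are also the kernel and the cokernel of $S_{D-d}^{\oplus2}\to(S/(F))_D$. The three bidegrees are totally ordered, and no sum of two of them is $\le D$. Hence this map has maximal rank by (\ref{eq:main}).
\end{proof}

\begin{lm}\label{lm:three}
If $r=3$ and $h_2,h_3\le\min(h_1,b)$, then $\mu$ has maximal rank.
\end{lm}
\begin{proof}
We argue by induction on $a_2+a_3$. If $a_2=a_3=0$, take $f_2=1$ and $f_3=y^{b_3}$. They cover all the rows except those of $y^{h_2},\ldots,y^{b_3-1}$, and we may assume that at least one row is left. Put $\beta=h_1+h_2+h_3-Q$. If $\beta\le0$, the choice $f_1=y^{h_2}$ makes $\mu$ injective.

If $\beta\ge1$, take $f_1=y^{h_2-\beta}F$, with $F$ of bidegree $(a,\beta)$. We are reduced to the map which sends $u_1$ to the coefficients of $y^\beta,\ldots,y^{h_1-1}$ in $Fu_1$. For $a=0$ and $F=1$ it is surjective. For $a\ge1$ it is, in the monomial bases of \v{C}ech cohomology, the multiplication
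\[
H^1\OO(w_1-1,-h_1-1)\stackrel{F}{\to}H^1\OO(p,\beta-h_1-1),
\]
so Proposition \ref{prop:gmr} applies.

Now let, say, $a_2\ge1$. Take general forms $f_1,f_2',f_3$, with $f'_2$ of bidegree $d_2-(1,0)$. In bidegree $D-(1,0)$ they give a map of maximal rank. This follows by induction, or directly if a width drops to $0$. So its kernel has dimension $(b-h_3-\chi)_+$.

Let $z_1,\ldots,z_b$ be the roots of $f_1(0,y)$. They are distinct, and $f_3(0,z_i)\ne0$. For $\phi(y)$ of degree less than $b$, put $f_2=xf_2'+\phi$ and $J=\{i:\phi(z_i)\ne0\}$, and let
\[
K_\phi=\{(u_2,u_3)\in S_{D-d_2}\oplus S_{D-d_3-(1,0)}:\ u_2f_2+xu_3f_3\equiv0\bmod f_1\}.
\]
Then $\dim K_0=(b-h_3-\chi)_+$, and every element of $K_\phi$ satisfies $u_2(0,z_i)=0$ for $i\in J$.

Assume that $|J|<b-h_3$ and $K_\phi\ne0$. Choose $(u_2,u_3)\in K_\phi$ not divisible by $x$. We claim that $u_2(0,z_i)\ne0$ for some $i\notin J$. Otherwise $u_2=xv$, since $h_2\le b$, and $vf_2+u_3f_3\equiv0$. Then $u_3(0,z_i)=0$ for all $i\notin J$, so $x$ divides $u_3$ too, a contradiction.

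For such an $i$, replace $\phi$ by $\phi+\epsilon\prod_{j\ne i}(y-z_j)$. This adds $i$ to $J$, and so it imposes the condition $u_2(0,z_i)=0$. As at the end of the proof of Lemma \ref{lm:rec}, $\dim K_\phi$ drops for general $\epsilon$. If $K_\phi$ is already zero, it remains zero for any $i\notin J$ and general $\epsilon$.

After $b-h_3$ steps we have $|J|=b-h_3$ and $\dim K_\phi\le(-\chi)_+$. In any relation $u_2f_2+u_3f_3\equiv0$ of bidegree $D$, the polynomial $u_3(0,y)$ now vanishes at the $h_3$ roots outside $J$. So $x$ divides $u_3$, and the relation comes from $K_\phi$. Hence $\kappa\le(-\chi)_+$, which is the assertion.
\end{proof}

\begin{proof}[Conclusion of the proof.]
It remains to prove (\ref{eq:main}) for three forms. If $\sum w_k\le2P$ and $\sum h_k\le2Q$, then $H^1\OO(D-d_1-d_2-d_3)=0$. The Koszul complex of sheaves then shows that every syzygy of bidegree $D$ is a combination of Koszul syzygies, so $\rho\le\gamma$.

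By symmetry we may now assume $\sum w_k>2P$, so that $w_k+w_l>P$ for all pairs. If $\sum h_k\ge2Q$, then $\rho=0$ by Lemma \ref{lm:zero}(i). If $\sum h_k<2Q$, then Lemma \ref{lm:horace} applies to any pair with $h_k+h_l>Q$, and it preserves both inequalities. Repeating it, we reach either a problem with at most two forms, or one with $h_k+h_l\le Q$ for all pairs. In the second case $\gamma=PQ-\sum w_kh_k$. Numbering the forms so that $h_1$ is the largest height, we obtain (\ref{eq:main}) from Lemma \ref{lm:three}.
\end{proof}

\end{document}
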